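\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Bseq}{\dot{B}^\infty_\gamma}
\newcommand{\Bpol}{[\dot{B}]^\infty_\gamma}
\newcommand{\Binf}{[B]^\infty_\gamma}

\title{Strict deformation quantization of local spin interactions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drago and van de Ven constructed a strict deformation quantization adapted to spin chains with local interactions.
We give a short and self-contained proof of their theorem, with the same bundle, the same Poisson bracket and the same quantization maps.
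The idea is to identify the classical algebra first: it consists of the continuous functions on the translation invariant states of the infinite chain, and its dense Poisson subalgebra is a polynomial algebra.
The remaining estimates only count how often translates of local observables overlap.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Sec: introduction}

This paper gives a new proof of the main theorem of \cite{DV}, which describes the large volume limit of a quantum spin chain with local interactions as a strict deformation quantization ---\textit{cf.} Theorem \ref{Thm: quantization}.

The $C^*$-algebraic notion of deformation quantization is due to Rieffel \cite{Rieffel}.
We use it in the form of \cite{DV,Landsman}, where the parameter is the size $N$ of the system.
Let $\mathbb{N}=\{1,2,\ldots\}$ and $\Nbar=\mathbb{N}\cup\{\infty\}$.
A \textbf{strict deformation quantization} has three ingredients:
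\begin{enumerate}
\item
A commutative $C^*$-algebra $\mathcal{A}_\infty$ with a \textbf{Poisson structure}.
This is an antisymmetric bilinear map $\{\;,\;\}$ on a dense $*$-subalgebra $\widetilde{\mathcal{A}}_\infty$, with values in $\widetilde{\mathcal{A}}_\infty$, which obeys $\{f,g\}^*=\{f^*,g^*\}$, the Leibniz rule and the Jacobi identity.
\item
A \textbf{continuous bundle} with fibers $\mathcal{A}_N$, $N\in\Nbar$.
This is a $C^*$-subalgebra of $\prod_{N\in\Nbar}\mathcal{A}_N$ which maps onto each fiber, is stable under multiplication by $C(\Nbar)$, and whose elements satisfy $\|A_N\|\to\|A_\infty\|$.
Its elements are called continuous sections.
\item
Linear maps $Q_N\colon\widetilde{\mathcal{A}}_\infty\to\mathcal{A}_N$, $N\in\Nbar$, such that for all $f,g\in\widetilde{\mathcal{A}}_\infty$:
\begin{enumerate}
\item\label{Item: section}
$Q_\infty(f)=f$, $Q_N(f^*)=Q_N(f)^*$, and $(Q_N(f))_{N\in\Nbar}$ is a continuous section;
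\item\label{Item: Dirac}
$\|Q_N(\{f,g\})-iN[Q_N(f),Q_N(g)]\|\to0$ as $N\to\infty$;
\item\label{Item: strict}
$Q_N(\widetilde{\mathcal{A}}_\infty)$ is a dense $*$-subalgebra of $\mathcal{A}_N$ for every $N\in\mathbb{N}$.
\end{enumerate}
\end{enumerate}

For mean-field models the fibers are the permutation invariant observables of $N$ spins, and $\mathcal{A}_\infty$ is the algebra of continuous functions on the states of one spin \cite{LMV,RW}.
A local Hamiltonian on a ring, such as the Heisenberg Hamiltonian, is in general not permutation invariant, but it is invariant under cyclic shifts.
Drago and van de Ven \cite{DV} therefore work with cyclic averages of local observables, called $\gamma$-sequences, and with the $C^*$-algebra $\Binf$ which these generate modulo null sequences.
Their proof does not use a concrete model of $\Binf$.
It goes through an inductive formula for products, a comparison of norms in two different volumes, and a case analysis showing that certain ``canonical representatives'' are unique.

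We avoid these three steps.
Commutativity follows from a single commutator.
We then compute the limit of the norms, which proves that it exists and gives $\Binf\simeq C(X)$, where $X$ is the set of translation invariant states.
One explicit family of points of $X$ shows that the natural generators are algebraically independent.
After that, the quantization maps can be defined on monomials, and the Poisson bracket descends from the commutator.
No result of \cite{DV} is assumed.
We use only elementary $C^*$-algebra theory \cite{Blackadar}, including Gelfand duality and the Stone--Weierstrass theorem.

Several ingredients have appeared before.
The closest precedent for Proposition \ref{Prop: norm} is due to Ogata \cite[\S 3]{Ogata}, who showed that the joint spectrum of averages of one-site observables, modulo null sequences, is the set of their expectation values in translation invariant states.
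Products of states over large blocks are a standard tool of statistical mechanics, see \cite{DMNR,Ogata}.
That states of $\Binf$ induce translation invariant states is noted in \cite[\S 3.2]{vdV}, and in a related form in \cite[\S 2.3]{DV}.
Poisson brackets on polynomial functions of states are studied in \cite{BP}.
From \cite{DV} we take the definitions, the commutator of two $\gamma$-sequences, the statement of Lemma \ref{Lem: remainder}, and the idea of separating test states by stretches of the trace.
Our contribution is the short route from these ideas to the full theorem.

Section \ref{Sec: algebra} introduces $\Binf$ and identifies it with $C(X)$.
Section \ref{Sec: quantization} treats the bundle, the canonical representatives and the Poisson structure, and ends with the main theorem.
The results are summarized as follows.

\begin{theorem}[main results]
The $C^*$-algebra $\Binf$ of Definition \ref{Def: algebra} is commutative and isomorphic to $C(X)$ ---\textit{cf.} Lemma \ref{Lem: commutator} and Proposition \ref{Prop: norm}.
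Its dense subalgebra $\Bpol$ is a polynomial algebra and carries a Poisson structure $\{\;,\;\}_\gamma$ ---\textit{cf.} Propositions \ref{Prop: polynomial} and \ref{Prop: Poisson}.

The algebras $B^N_\gamma$ of cyclically invariant observables, together with $\Binf$, are the fibers of a continuous bundle $[B]_\gamma$ ---\textit{cf.} Proposition \ref{Prop: bundle}.

The canonical representatives define maps $Q_N$, $N\in\Nbar$, which complete these data to a strict deformation quantization ---\textit{cf.} Theorem \ref{Thm: quantization}.
\end{theorem}

\section{The algebra of $\gamma$-sequences}
\label{Sec: algebra}

\subsection{$\gamma$-sequences and irreducible words}

Fix $\kappa\in\mathbb{N}$.
Let $B=M_\kappa(\mathbb{C})$, with unit $I$ and normalized trace $\tau$, and write $B^N=B^{\otimes N}$, $I^N=I^{\otimes N}$.
We label the factors of $B^N$ by the ring $\mathbb{Z}_N$.
Let $\overline{\gamma}_N\colon B^N\to B^N$ be the average over the $N$ cyclic shifts, so that $B^N_\gamma:=\overline{\gamma}_N(B^N)$ is the $C^*$-algebra of shift invariant elements.

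For $a\in B^M$, $N\geq M$ and $x\in\mathbb{Z}_N$, let $a(x)\in B^N$ be the copy of $a$ on the \textbf{arc} $\{x+1,\ldots,x+M\}$.
Observables on disjoint arcs commute.
Put
\begin{align*}
\Gamma_N(a):=\overline{\gamma}_N(I^{N-M}\otimes a)=\frac{1}{N}\sum_{x\in\mathbb{Z}_N}a(x)\quad(N\geq M)\,,
\qquad
\Gamma_N(a):=0\quad(N<M)\,.
\end{align*}
For $N\geq M$ the map $\Gamma_N\colon B^M\to B^N_\gamma$, denoted $\overline{\gamma}^M_N$ in \cite{DV}, is linear, positive, unital and contractive.

Let $[B]_\sim$ be the quotient of the $C^*$-algebra of bounded sequences $(u_N)_N$, $u_N\in B^N$, by the ideal of sequences with $\|u_N\|\to0$.
The class of $(u_N)_N$ is written $[u_N]_N$, and its norm is $\limsup_N\|u_N\|$.

\begin{definition}\label{Def: algebra}
A \textbf{$\gamma$-sequence} is a sequence $(\Gamma_N(a))_N$ with $a\in B^M$ for some $M\in\mathbb{N}$.
Its class is denoted by $\widehat{a}:=[\Gamma_N(a)]_N$.
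The $\gamma$-sequences generate a unital $*$-algebra $\Bseq$.
Its image in $[B]_\sim$ is $\Bpol$, and the closure of that image is $\Binf$.
\end{definition}

Since $\Gamma_N(a)^*=\Gamma_N(a^*)$, the algebra $\Bseq$ is spanned by products of $\gamma$-sequences.

Choose a self-adjoint basis $e_0=I,e_1,\ldots,e_{\kappa^2-1}$ of $B$ with $\tau(e_je_k)=\delta_{jk}$.
A \textbf{word} of length $|w|=M\geq1$ is a tensor $w=e_{j_1}\otimes\cdots\otimes e_{j_M}$.
It is \textbf{irreducible} if $j_1\neq0$ and $j_M\neq0$.
Let $\mathcal{W}$ be the set of irreducible words.
Those of length $M$ are a basis of the space $B^M_{\mathrm{irr}}$ of \cite[\S 3.2]{DV}, which is $\ker\tau$ for $M=1$ and $\ker\tau\otimes B^{M-2}\otimes\ker\tau$ for $M\geq2$.

Expand $a\in B^M$ in words, and delete the factors $I$ at both ends of each word other than $I^M$.
This does not change the cyclic average.
Hence there are scalars $\lambda_0,\lambda_w$, independent of $N$, such that
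\begin{align}\label{Eq: reduction}
\Gamma_N(a)=\lambda_0I^N+\sum_{w\in\mathcal{W},\,|w|\leq M}\lambda_w\,\Gamma_N(w)
\qquad\text{for all }N\geq M\,.
\end{align}

\subsection{Commutators of $\gamma$-sequences}

\begin{lemma}\label{Lem: commutator}
For $u,v\in\Bseq$ there is $z\in\Bseq$ such that $iN[u_N,v_N]=z_N$ for all large $N$.
In particular $\Binf$ is commutative.
\end{lemma}
\begin{proof}
For $a\in B^M$ and $b\in B^L$ define
\begin{align*}
c(a,b):=i\sum_{y=1}^{M+L-1}\big[I^L\otimes a\otimes I^L,\;I^y\otimes b\otimes I^{M+L-y}\big]\in B^{M+2L}\,.
\end{align*}
The sum lists all relative positions in which $a$ and $b$ overlap.
Thus, for $N\geq M+2L$, the copy of $c(a,b)$ at $x$ equals $i\sum_{y\in\mathbb{Z}_N}[a(x+L),b(y)]$.
Averaging over $x$ gives $\Gamma_N(c(a,b))=iN[\Gamma_N(a),\Gamma_N(b)]$.

For products, write $U_r=\Gamma_N(a_r)$ and $V_s=\Gamma_N(b_s)$.
For large $N$ the Leibniz rule gives
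\begin{multline}\label{Eq: Leibniz}
iN[U_1\cdots U_\ell,V_1\cdots V_m]
\\=\sum_{r,s}U_1\cdots U_{r-1}V_1\cdots V_{s-1}\,\Gamma_N(c(a_r,b_s))\,V_{s+1}\cdots V_mU_{r+1}\cdots U_\ell\,.
\end{multline}
The first claim follows by bilinearity.
Since $z$ is bounded, $\|[u_N,v_N]\|=O(1/N)$, which proves the second.
\end{proof}

\subsection{The character space of $\Binf$}

Let $X$ be the set of translation invariant states of the infinite chain $\bigotimes_{\mathbb{Z}}B$.
Equivalently, $\omega\in X$ is a family of states $\omega_M$ on $B^M$, $M\in\mathbb{N}$, with
\begin{align*}
\omega_{M+1}(I\otimes a)=\omega_{M+1}(a\otimes I)=\omega_M(a)=:\omega(a)\,,\qquad a\in B^M\,.
\end{align*}
The set $X$ is compact for the topology of pointwise convergence.

\begin{proposition}\label{Prop: norm}
Let $u_N=p(\Gamma_N(a_1),\ldots,\Gamma_N(a_n))$, where $p$ is a non-commutative polynomial, and let $F(\omega):=p(\omega(a_1),\ldots,\omega(a_n))$.
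Then
\begin{align}\label{Eq: norm}
\lim_{N\to\infty}\|u_N\|=\sup_{\omega\in X}|F(\omega)|\,.
\end{align}
Consequently $[u_N]_N\mapsto F$ extends to a $*$-isomorphism $\Binf\simeq C(X)$.
\end{proposition}
\begin{proof}
\emph{Upper bound.}
Let $\chi$ be a character of $\Binf$.
Then $a\mapsto\chi(\widehat{a})$ is a state on each $B^M$, because $a\mapsto\widehat{a}$ is positive and unital.
Since $\widehat{I\otimes a}=\widehat{a\otimes I}=\widehat{a}$, these states define some $\omega\in X$, and $\chi([u_N]_N)=F(\omega)$.
By Lemma \ref{Lem: commutator} and Gelfand duality,
\begin{align*}
\limsup_N\|u_N\|=\|[u_N]_N\|=\sup_\chi|\chi([u_N]_N)|\leq\sup_X|F|\,.
\end{align*}

\emph{Lower bound.}
Fix $\omega\in X$.
Let $K=\lceil\sqrt{N}\rceil$ and cut the ring into at most $K$ blocks of consecutive sites, each of length at most $K$.
Let $\rho_N$ be the state on $B^N$ obtained by putting $\omega_k$ on each block of length $k$ and taking the tensor product.
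For observables $b_1,\ldots,b_\ell$ of length at most $M\leq N$ we have
\begin{align*}
\rho_N\big(\Gamma_N(b_1)\cdots\Gamma_N(b_\ell)\big)
=\frac{1}{N^\ell}\sum_{x_1,\ldots,x_\ell\in\mathbb{Z}_N}\rho_N\big(b_1(x_1)\cdots b_\ell(x_\ell)\big)\,.
\end{align*}
A summand equals $\omega(b_1)\cdots\omega(b_\ell)$ unless some arc crosses a cut or two arcs start in the same block.
The first happens for a fraction at most $\ell MK/N$ of the tuples $(x_1,\ldots,x_\ell)$, and the second for a fraction at most $\ell^2K/N$.
Every summand is bounded by $\prod_j\|b_j\|$, and $K/N\to0$, so the average tends to $\omega(b_1)\cdots\omega(b_\ell)$.
By linearity $\rho_N(u_N)\to F(\omega)$, whence $\liminf_N\|u_N\|\geq|F(\omega)|$.
This proves \eqref{Eq: norm}.

By \eqref{Eq: norm}, the map $[u_N]_N\mapsto F$ is a well-defined isometric $*$-homomorphism on $\Bpol$.
Its range contains the constants and separates the points of $X$.
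By the Stone--Weierstrass theorem its extension to $\Binf$ is onto $C(X)$.
\end{proof}

\begin{remark}
The proof of norm convergence in the arXiv version of \cite[\S 3.1]{DV} writes a state on $B^K$ as a convex combination of product states, which is possible only for separable states.
The argument above needs no such decomposition, and entanglement inside the blocks does matter.
For $\kappa=2$ and $h=\sum_{j=1}^3\sigma_j\otimes\sigma_j$, with $\sigma_j$ the Pauli matrices, separable states give $\Gamma_N(h)$ an expectation in $[-1,1]$.
A product of nearest-neighbour singlets gives $-3/2$ for even $N\geq4$.
\end{remark}

\section{Strict deformation quantization of $\Binf$}
\label{Sec: quantization}

We now construct the three ingredients listed in Section \ref{Sec: introduction}, with $\mathcal{A}_N=B^N_\gamma$ for $N\in\mathbb{N}$, $\mathcal{A}_\infty=\Binf$ and $\widetilde{\mathcal{A}}_\infty=\Bpol$.

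\subsection{The continuous bundle $[B]_\gamma$}

\begin{proposition}\label{Prop: bundle}
Let $[B]_\gamma$ be the set of $(A_N)_{N\in\Nbar}\in\prod_{N\in\Nbar}\mathcal{A}_N$ such that $[A_N]_N=A_\infty$.
Then $[B]_\gamma$ is a continuous bundle of $C^*$-algebras.
\end{proposition}
\begin{proof}
The condition $[A_N]_N=A_\infty$ equates two $*$-homomorphisms with values in $[B]_\sim$, so it defines a $C^*$-subalgebra.
It is preserved under multiplication by $\alpha\in C(\Nbar)$, since $[\alpha_NA_N]_N=\alpha_\infty[A_N]_N$.
Evaluation at $N\in\mathbb{N}$ is onto, because $[B]_\gamma$ contains all sections supported at $N$.
Evaluation at $\infty$ is onto, because its range is closed and contains $\Bpol$.

Given $A\in[B]_\gamma$ and $\varepsilon>0$, choose $u\in\Bseq$ with $\|A_\infty-[u_N]_N\|<\varepsilon$.
Then $\|A_N-u_N\|<\varepsilon$ for large $N$, while $\|u_N\|\to\|[u_N]_N\|$ by Proposition \ref{Prop: norm}.
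Hence $\limsup_N\big|\|A_N\|-\|A_\infty\|\big|\leq2\varepsilon$, and so $\|A_N\|\to\|A_\infty\|$.
\end{proof}

In \cite[\S 3.1]{DV} the bundle is defined as the set of sections which, for every $\varepsilon>0$, are $\varepsilon$-close on a neighbourhood of $\infty$ to the section given by some $u\in\Bseq$.
We have just seen that elements of $[B]_\gamma$ have this property.
Conversely, the property gives $\|[A_N]_N-A_\infty\|\leq2\varepsilon$ for every $\varepsilon$.
Thus the two bundles coincide.

\subsection{Canonical representatives}

\begin{proposition}\label{Prop: polynomial}
The algebra $\Bpol$ is the polynomial algebra in the variables $\widehat{w}$, $w\in\mathcal{W}$.
\end{proposition}
\begin{proof}
The $\widehat{w}$ commute, and by \eqref{Eq: reduction} they generate $\Bpol$ as a unital algebra.
Let $w_1,\ldots,w_n\in\mathcal{W}$ be distinct and of length at most $M$.
We claim that for every small $t\in\mathbb{R}^n$ there is $\omega\in X$ with $\omega(w_j)=t_j/(2M)$ for all $j$.
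Given the claim, Proposition \ref{Prop: norm} shows that a polynomial $p$ with $p(\widehat{w}_1,\ldots,\widehat{w}_n)=0$ vanishes near $0\in\mathbb{R}^n$, so that $p=0$.

To prove the claim we work on the infinite chain, with positions $x,y\in\mathbb{Z}$ and with $\tau$ the product trace.
An irreducible word begins and ends with a traceless letter, so
\begin{align*}
\tau(w_j(x))=0\,,\qquad\tau\big(w_k(y)w_j(x)\big)=\delta_{jk}\delta_{xy}\,.
\end{align*}
The operator $D_y:=1+\sum_kt_kw_k(y)$ acts on $\{y+1,\ldots,y+M\}$, has $\tau(D_y)=1$, and is positive for small $t$.
Let $\rho$ be the tensor product of the states $\tau(D_y\,\cdot\,)$ on these intervals, for $y\in2M\mathbb{Z}$, and of $\tau$ on all other sites.
The intervals are separated by $M$ sites, so the support of $w_j(x)$ meets at most one of them.
Therefore $\rho(w_j(x))=\tau(D_yw_j(x))$ for some $y\in2M\mathbb{Z}$, where $y=x$ if $x\in2M\mathbb{Z}$.
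This equals $t_j$ if $x\in2M\mathbb{Z}$ and $0$ otherwise.
The state $\rho$ has period $2M$, and the average of its $2M$ translates is the required $\omega$.
\end{proof}

\begin{definition}\label{Def: quantization}
For $N\in\mathbb{N}$ let $Q_N\colon\Bpol\to B^N_\gamma$ be the linear map with $Q_N(1):=I^N$ and, for $w_1,\ldots,w_\ell\in\mathcal{W}$,
\begin{align}\label{Eq: quantization}
Q_N(\widehat{w}_1\cdots\widehat{w}_\ell):=\frac{1}{N^\ell}
\sum_{\substack{x_1,\ldots,x_\ell\in\mathbb{Z}_N\\ \text{arcs pairwise disjoint}}}w_1(x_1)\cdots w_\ell(x_\ell)\,.
\end{align}
The sum is understood to be $0$ if $N<|w_1|+\cdots+|w_\ell|$.
The sequence $(Q_N(f))_N$ is the \textbf{canonical representative} of $f\in\Bpol$.
We also put $Q_\infty(f):=f$.
\end{definition}

The right-hand side of \eqref{Eq: quantization} is shift invariant and symmetric in $w_1,\ldots,w_\ell$.
By Proposition \ref{Prop: polynomial} the monomials form a basis, so $Q_N$ is well defined.

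\begin{remark}\label{Rmk: same maps}
These are the maps of \cite[\S 3.2--3.3]{DV}.
There, for $a_r\in B^{M_r}_{\mathrm{irr}}$, the canonical representative of $\widehat{a}_1\cdots\widehat{a}_\ell$ is
\begin{align*}
\frac{1}{\ell N^{\ell-1}}\sum_{\varsigma\in\mathfrak{S}_\ell}\;\sum_{j_1+\cdots+j_\ell=N-\sum_rM_r}
\overline{\gamma}_N\big(I^{j_1}\otimes a_{\varsigma(1)}\otimes\cdots\otimes I^{j_\ell}\otimes a_{\varsigma(\ell)}\big)\,.
\end{align*}
Scalar factors are to be absorbed in the coefficients, so that all $M_r\geq1$.
(Without this convention the formula would depend on how an element is written.)
By multilinearity we may take the $a_r$ to be words.
A choice of $\varsigma$, of the gaps $j_r\geq0$ and of a cyclic shift amounts to a placement of the $\ell$ labelled arcs without overlap, together with a choice of the arc to be listed last.
Each placement thus occurs $\ell$ times, and the formula reduces to \eqref{Eq: quantization}.
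\end{remark}

\begin{lemma}\label{Lem: remainder}
For every $f\in\Bpol$ there is $u\in\Bseq$ with $[u_N]_N=f$ such that $R_N:=Q_N(f)-u_N$ satisfies
\begin{align*}
\|R_N\|=O(1/N)\,,\qquad\|[R_N,v_N]\|=O(1/N^2)\quad\text{for each }v\in\Bseq\,.
\end{align*}
\end{lemma}
\begin{proof}
By linearity let $f=\widehat{w}_1\cdots\widehat{w}_\ell$ with $|w_j|\leq M$, and take $u_N=\Gamma_N(w_1)\cdots\Gamma_N(w_\ell)$.
For large $N$, the operator $-N^\ell R_N$ is the sum of the products $T=w_1(x_1)\cdots w_\ell(x_\ell)$ over the tuples in which two arcs overlap.
There are at most $\ell^2MN^{\ell-1}$ such tuples, and $\|T\|\leq\prod_j\|w_j\|$.
This gives the first estimate.

Each $T$ acts on at most $\ell M$ sites.
For $b\in B^L$ it therefore commutes with all but at most $\ell ML$ of the translates $b(y)$, so that
\begin{align*}
\|[T,\Gamma_N(b)]\|\leq\frac{2\ell ML}{N}\|T\|\,\|b\|\,.
\end{align*}
This gives the second estimate when $v$ is a $\gamma$-sequence.
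The Leibniz rule and linearity extend it to all $v\in\Bseq$.
\end{proof}

\subsection{The Poisson structure and the main theorem}

\begin{proposition}\label{Prop: Poisson}
The formula
\begin{align}\label{Eq: bracket}
\{[u_N]_N,[v_N]_N\}_\gamma:=\big[\,iN[u_N,v_N]\,\big]_N\,,\qquad u,v\in\Bseq\,,
\end{align}
defines a Poisson structure on $\Binf$ with domain $\Bpol$.
Moreover, for $f,g\in\Bpol$,
\begin{align}\label{Eq: canonical bracket}
\{f,g\}_\gamma=\big[\,iN[Q_N(f),Q_N(g)]\,\big]_N\,,
\end{align}
so this is the bracket of \cite[\S 3.3]{DV}.
\end{proposition}
\begin{proof}
By \eqref{Eq: reduction} there are distinct $w_1,\ldots,w_n\in\mathcal{W}$ and non-commutative polynomials which, for large $N$, express $u_N$ and $v_N$ in terms of $\Gamma_N(w_1),\ldots,\Gamma_N(w_n)$.
Let $p$ and $q$ be the corresponding commutative polynomials.
By \eqref{Eq: Leibniz} and the commutativity of $\Binf$, the right-hand side of \eqref{Eq: bracket} is
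\begin{align*}
\sum_{j,k=1}^n(\partial_jp)(\widehat{w}_1,\ldots,\widehat{w}_n)\,(\partial_kq)(\widehat{w}_1,\ldots,\widehat{w}_n)\,\widehat{c(w_j,w_k)}\in\Bpol\,.
\end{align*}
By Proposition \ref{Prop: polynomial}, $p$ and $q$ are determined by $[u_N]_N$ and $[v_N]_N$.
Hence the bracket is well defined.

For each $N$ the operation $iN[\;,\;]$ is bilinear, antisymmetric and compatible with $*$, and it satisfies the Leibniz rule and the Jacobi identity.
By Lemma \ref{Lem: commutator} it preserves $\Bseq$ up to finitely many entries, so \eqref{Eq: bracket} can be iterated.
All these identities therefore pass to $\Bpol$.

Finally, write $Q_N(f)=u_N+R_N$ and $Q_N(g)=v_N+R_N'$ as in Lemma \ref{Lem: remainder}.
Then
\begin{align*}
N[Q_N(f),Q_N(g)]-N[u_N,v_N]=N[R_N,v_N]+N[u_N,R_N']+N[R_N,R_N']\,.
\end{align*}
Each term on the right has norm $O(1/N)$, which proves \eqref{Eq: canonical bracket}.
\end{proof}

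\begin{theorem}\label{Thm: quantization}
The algebra $\Binf$ with the bracket $\{\;,\;\}_\gamma$, the bundle $[B]_\gamma$ and the maps $\{Q_N\}_{N\in\Nbar}$ of Definition \ref{Def: quantization} form a strict deformation quantization.
Each $Q_N$, $N\in\mathbb{N}$, maps $\Bpol$ onto $B^N_\gamma$, and
\begin{align}\label{Eq: Hamiltonians}
Q_N(\widehat{a})=\Gamma_N(a)\qquad\text{for all }a\in B^M,\ N\geq M\,.
\end{align}
\end{theorem}
\begin{proof}
In view of Propositions \ref{Prop: bundle} and \ref{Prop: Poisson}, only the conditions on the maps $Q_N$ remain.
\begin{description}
\item[\eqref{Item: section}]
The monomials in the $\widehat{w}$ are self-adjoint.
So are their images under $Q_N$, since each summand in \eqref{Eq: quantization} is a product of commuting self-adjoint operators.
Thus $Q_N(f^*)=Q_N(f)^*$.
Lemma \ref{Lem: remainder} gives $[Q_N(f)]_N=f=Q_\infty(f)$, so $(Q_N(f))_{N\in\Nbar}\in[B]_\gamma$.

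\item[\eqref{Item: Dirac}]
The sequences $Q_N(\{f,g\}_\gamma)$ and $iN[Q_N(f),Q_N(g)]$ both represent $\{f,g\}_\gamma$, by the previous step and by \eqref{Eq: canonical bracket}.
Their difference therefore tends to $0$ in norm.

\item[\eqref{Item: strict}]
By definition $Q_N(1)=I^N$ and $Q_N(\widehat{w})=\Gamma_N(w)$ for $w\in\mathcal{W}$, so \eqref{Eq: reduction} gives \eqref{Eq: Hamiltonians}.
For $a\in B^N_\gamma$, taking $M=N$ yields $Q_N(\widehat{a})=\Gamma_N(a)=a$.
Hence $Q_N(\Bpol)=B^N_\gamma$.\qedhere
\end{description}
\end{proof}

\begin{remark}
A translation invariant Hamiltonian of finite range on the ring has the form $H_N=\sum_{x\in\mathbb{Z}_N}h(x)$ with $h=h^*\in B^M$, where $M=2$ for the Heisenberg model.
By \eqref{Eq: Hamiltonians}, $H_N/N=Q_N(\widehat{h})$ for $N\geq M$.
Under $\Binf\simeq C(X)$ the classical Hamiltonian $\widehat{h}$ is the energy density $\omega\mapsto\omega(h)$.
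\end{remark}

\end{document}
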